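\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\def\Cox{\hfill\Box}
\def\Z{{\bf Z}}
\def\P{{\bf P}}
\def\eps{\varepsilon}

\begin{document}

\title{A simple two-dimensional finite energy percolation process
with coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of H\"aggstr\"om and Mester that infinite
open and closed clusters can coexist in a translation invariant site
percolation on $\Z^2$ with uniform finite energy. The example is obtained by
painting periodic two-colored stripes on top of each other, alternately
vertical and horizontal, and then adding independent noise. Its analysis needs
only the Borel--Cantelli lemma and a Peierls estimate. The same argument shows
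that the two infinite clusters can be made robust under i.i.d.\ thinning.
\end{abstract}

\section{Introduction} \label{sect:intro}

A {\bf site percolation} on $\Z^2$ is a random element $X$ of
$\{0,1\}^{\Z^2}$. A site $x$ is {\bf open} if $X(x)=1$ and {\bf closed}
otherwise. A {\bf path} is a sequence of sites in which consecutive terms are
nearest neighbors, and the connected components of the set of open
(closed) sites are the {\bf open (closed) clusters}. We call $X$ {\bf
translation invariant} if $X(\cdot+y)$ has the same law as $X$ for every
$y\in\Z^2$.

In the plane, infinite clusters of the two kinds tend to obstruct each other.
Gandolfi, Keane and Russo \cite{GKR} proved that they cannot coexist in a
translation invariant process with positive associations, under some additional
symmetry and ergodicity assumptions; see also Sheffield \cite{Sh}. It was
natural to ask whether the following property could take the place of positive
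associations.

\begin{defn} \label{defn:ufe}
A site percolation $X$ has {\bf uniform finite energy} if there are an $\eps>0$
and a version of its conditional probabilities for which
\begin{equation} \label{eq:ufe}
\eps \,<\, \P\bigl(X(x)=1 \,\big|\, X(\Z^2\setminus\{x\})=\xi\bigr)
\,<\, 1-\eps
\end{equation}
whenever $x\in\Z^2$ and $\xi\in\{0,1\}^{\Z^2\setminus\{x\}}$.
\end{defn}

H\"aggstr\"om and Mester \cite{HM} showed that it cannot.

\begin{thm}[H\"aggstr\"om and Mester] \label{thm:main}
Some translation invariant site percolation on $\Z^2$ with uniform finite
energy has, almost surely, both an infinite open cluster and an infinite closed
cluster.
\end{thm}

By the theorem of Burton and Keane \cite{BK}, both infinite clusters are then
unique. For recent results showing that such coexistence is impossible in a
half-plane, in the setting of bond percolation, see Klausen and Kravitz
\cite{KK} and Tim\'ar \cite{T}.

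Our purpose is to give a simpler proof of Theorem \ref{thm:main}. We keep the
plan of \cite{HM}, which is to superimpose ever sparser patterns on ever larger
scales, to find in each color a chain of widening rectangles that cross one
another, and to flip sites independently at the end. In \cite{HM} the patterns
are grids, each fitted into the gaps of the previous one. These are decomposed
into windows, a fork is cut out of every window, and routes to infinity are
found separately inside and outside the forks. We use instead parallel streets,
each with one open lane and one closed lane, and let later streets cover
earlier ones. Streets of alternating direction, where the higher level prevails
and lanes lead to the northeast and the southwest, appear in the work of Heil
\cite{He}. He built on \cite{HM} to obtain a mixing counterexample for random
walk in random environment, using a recursive procedure that fills in the
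blocks between the streets.

The observation made here is that for Theorem \ref{thm:main} the scales need
not be fitted together at all: periodic streets with independent shifts will
do. The event that the origin is painted only finitely often already guarantees
an open chain of rectangles, and a reflection supplies the closed one. Neither
the Bollob\'as--Riordan crossing estimate nor the Harris--FKG inequality, both
used in \cite{HM}, is needed.

The whole proof is in Section \ref{sect:construction}. It also yields the other
main result of \cite{HM}, on robustness under thinning. Section
\ref{sect:constant} is a supplement on how large $\eps$ can be in
(\ref{eq:ufe}).

\section{The construction} \label{sect:construction}

For a site percolation $\hat X$, let $G_{open}(\hat X)$ and
$G_{closed}(\hat X)$ be the subgraphs of the lattice induced by its open and its
closed sites. As usual, $p_{c,site}(G)$ and $p_{c,bond}(G)$ denote the critical
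values of i.i.d.\ site and bond percolation on a graph $G$. Throughout this
section, $D\subset\Z^2$ is a random set that contains each site with
probability $1/16$, independently for different sites and independently of
$\hat X$. Sites in $D$ are called {\bf deleted}, and the others {\bf retained}.

\begin{thm} \label{thm:robust}
There is a translation invariant site percolation $\hat X$ such that a.s.\ the
retained open sites contain an infinite connected set, and so do the retained
closed sites.
\end{thm}

By Fubini's theorem, both $G_{open}(\hat X)$ and $G_{closed}(\hat X)$ then have
$p_{c,site}\le 15/16$ a.s. They also have $p_{c,bond}\le\sqrt{15/16}<1$, which
gives Theorem 3.2 of \cite{HM}. Indeed, keep the edges of $\Z^2$ independently
with probability $\sqrt{15/16}$, and retain a site when the edges going up and
to the right from it are both kept. Sites are then retained independently with
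probability $15/16$, and every edge between retained sites is kept.

We first deduce the main theorem, in the same way as in \cite{HM}.

\medskip\noindent
{\bf Proof of Theorem \ref{thm:main} from Theorem \ref{thm:robust}.}
Put $\bar X(x)=1-\hat X(x)$ for $x\in D$ and $\bar X(x)=\hat X(x)$ for
$x\notin D$. Then $\bar X$ is translation invariant. It agrees with $\hat X$ on
the retained sites, so it a.s.\ has infinite clusters of both kinds. Given
$\hat X$ and $D\setminus\{x\}$, the probability that $\bar X(x)=1$ is either
$1/16$ or $15/16$. These data determine $\bar X$ off $x$, so averaging gives
\[
\P\bigl(\bar X(x)=1 \,\big|\, \bar X(\Z^2\setminus\{x\})\bigr)\in
[1/16,\,15/16] \quad\mbox{a.s.}
\]
Redefining the left-hand side as $1/2$ on the exceptional null set, we obtain
(\ref{eq:ufe}) for every $\eps<1/16$. $\Cox$

\medskip
The idea behind Theorem \ref{thm:robust} is shown in Figure \ref{fig:staircase}.
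Vertical streets have their open lane on the left, and horizontal streets have
it at the bottom. If we follow an open lane upwards or to the right, then on
reaching a wider street we enter its open lane first, and can turn into it. The
same is true of closed lanes if we travel downwards or to the left. The lanes
widen quickly enough to survive the deletions.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[black!15] (1,0) rectangle (1.5,4.6);
\fill[black!65] (1.5,0) rectangle (2,4.6);
\fill[black!15] (0,2) rectangle (10,2.8);
\fill[black!65] (0,2.8) rectangle (10,3.6);
\fill[black!15] (6,0) rectangle (7.5,4.6);
\fill[black!65] (7.5,0) rectangle (9,4.6);
\draw[thick] (1,0) rectangle (1.5,2.8);
\draw[thick] (0,2) rectangle (7.5,2.8);
\draw[thick] (6,4.6) -- (6,0) -- (7.5,0) -- (7.5,4.6);
\fill (0,0) circle (2pt);
\node[below] at (0,0) {$0$};
\node[left] at (1,1) {$R_n$};
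\node at (4,2.4) {$R_{n+1}$};
\node at (6.75,1) {$R_{n+2}$};
\node[below] at (1.5,0) {$U_n$};
\node[left] at (0,2.8) {$U_{n+1}$};
\node[below] at (7.5,0) {$U_{n+2}$};
\end{tikzpicture}
\caption{One street from each of three consecutive steps, with $n$ odd (not to
scale). Open lanes are light and closed lanes are dark. The outlined rectangles
are those of Section \ref{sect:staircase}.}
\label{fig:staircase}
\end{figure}

\subsection{Crossing a rectangle} \label{sect:crossing}

A {\bf $*$-path} is defined like a path, except that diagonal steps are allowed
too. We use two standard facts about a rectangle in $\Z^2$ (see
\cite[Chapter 2]{K}).
\begin{description}
\item[(P1)] A path in the rectangle from left to right and a path in the
rectangle from bottom to top have a site in common.
\item[(P2)] If two opposite sides are not joined in the rectangle by a path of
retained sites, then the other two sides are joined in it by a self-avoiding
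$*$-path of deleted sites.
\end{description}

\begin{lem} \label{lem:peierls}
In a rectangle that is $\ell$ sites long and $w$ sites wide, the probability
that no path of retained sites crosses it lengthwise is at most $\ell\,2^{-w}$.
\end{lem}

\noindent
{\bf Proof.} If there is no such crossing, then by (P2) a self-avoiding
$*$-path of $w$ deleted sites starts on a specified side of length $\ell$. There
are at most $\ell\,8^{w}$ candidates for this $*$-path, and each is entirely
deleted with probability $16^{-w}$. $\Cox$

\subsection{Painting the lattice} \label{sect:painting}

Let $L_n=2^{n^2}$ for $n\ge0$. Let $U_1,U_2,\ldots$ be independent of each other
and of $D$, with $U_n$ uniform on $\{0,\ldots,L_n-1\}$. For $x=(x_1,x_2)$, write
$\pi_n(x)=x_1$ if $n$ is odd and $\pi_n(x)=x_2$ if $n$ is even, and set
\[
r_n(x)=\bigl(U_n-\pi_n(x)\bigr) \bmod L_n \;\in\{0,\ldots,L_n-1\}\,.
\]
At step $n=1,2,\ldots$, the site $x$ is
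\[
\begin{array}{ll}
\mbox{painted open} & \mbox{if } r_n(x)<L_{n-1}\,,\\[2pt]
\mbox{painted closed} & \mbox{if } r_n(x)\ge L_n-L_{n-1}\,,
\end{array}
\]
and is otherwise left alone. The two cases are exclusive, as $2L_{n-1}\le L_n$.
Since $r_n(x)$ is uniform, step $n$ paints $x$ with probability
$2L_{n-1}/L_n=4^{1-n}$. So step $1$ paints every site, and by Borel--Cantelli,
a.s.\ every site is painted only finitely often. Define $\hat X(x)$ to be the
last color that $x$ receives.

Replacing each $U_n$ by $(U_n-\pi_n(y))\bmod L_n$ preserves the law of the
sequence $(U_n)$ and turns $r_n(x)$ into $r_n(x+y)$. Hence $\hat X$ is
translation invariant. Replacing each $U_n$ by $L_n-1-U_n$ also preserves this
law, and turns $r_n(x)$ into $L_n-1-r_n(-x)$. Hence
\begin{equation} \label{eq:symmetry}
\bigl(1-\hat X(-x)\bigr)_{x\in\Z^2} \mbox{ has the same law as } \hat X\,.
\end{equation}

\subsection{An open staircase} \label{sect:staircase}

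Almost surely there is an $N$ such that no step $n\ge N$ paints the origin.
Since $r_n(0)=U_n$, this means that
\begin{equation} \label{eq:unpainted}
L_{n-1}\le U_n<L_n-L_{n-1} \qquad\mbox{for all } n\ge N\,.
\end{equation}
In particular, $U_N<U_{N+1}<\cdots$. For $n\ge N$, consider the rectangle
\[
R_n=\bigl\{x\in\Z^2:\; U_n-L_{n-1}<\pi_n(x)\le U_n\,,\;\;
0\le\pi_{n+1}(x)\le U_{n+1}\bigr\}\,.
\]

\begin{lem} \label{lem:open}
For $n\ge N$, all sites of $R_n$ are open in $\hat X$.
\end{lem}

\noindent
{\bf Proof.} Let $x\in R_n$. Step $n$ paints $x$ open. By (\ref{eq:unpainted}),
both coordinates of $x$ lie in $[0,U_{n+1}]$, and hence in $[0,U_m]$ for every
$m>n$. For such $m$ we therefore have
\[
r_m(x)=U_m-\pi_m(x)\le U_m<L_m-L_{m-1}\,,
\]
so step $m$ does not paint $x$ closed. $\Cox$

\subsection{Survival of the infinite clusters} \label{sect:survival}

{\bf Proof of Theorem \ref{thm:robust}.}
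Condition on the sequence $(U_n)$; this does not affect the law of $D$. The
rectangle $R_n$ has width $L_{n-1}$ and length $U_{n+1}+1\le L_{n+1}$, and
\begin{equation} \label{eq:sum}
\sum_{n\ge1} L_{n+1}\,2^{-L_{n-1}}=\sum_{n\ge1}2^{(n+1)^2-2^{(n-1)^2}}<\infty\,.
\end{equation}
By Lemma \ref{lem:peierls} and Borel--Cantelli, a.s.\ for all large $n$ there is
a path $\gamma_n$ of retained sites in $R_n$ from $\{\pi_{n+1}=0\}$ to
$\{\pi_{n+1}=U_{n+1}\}$. By Lemma \ref{lem:open}, these sites are open. Since
$\pi_{n+2}=\pi_n$, both $\gamma_n$ and $\gamma_{n+1}$ lie in the rectangle
\[
\bigl\{x:\;0\le\pi_n(x)\le U_{n+2}\,,\;\;0\le\pi_{n+1}(x)\le U_{n+1}\bigr\}\,,
\]
where $\gamma_n$ joins one pair of opposite sides and $\gamma_{n+1}$ joins the
other. By (P1) they meet. The union of the $\gamma_n$ over all large $n$ is thus
a connected set of retained open sites, and it is infinite because
$U_n\to\infty$. The claim for closed sites follows from (\ref{eq:symmetry}),
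since $-D$ has the same law as $D$. $\Cox$

\section{The best constant} \label{sect:constant}

The value $1/16$ was chosen to keep the proof elementary. At the price of
quoting a classical theorem, the same $\hat X$ gives the optimal range of
$\eps$. Write $p_c=p_{c,site}(\Z^2)$, and recall that $p_c\ge1/2$.

\begin{prop}
For every $0<\eps<1-p_c$, the process in Theorem \ref{thm:main} can be chosen to
satisfy (\ref{eq:ufe}) with this $\eps$. For $\eps>1-p_c$ it cannot.
\end{prop}

\noindent
{\bf Proof.} Let $\eps<\delta<1-p_c$, and delete sites with probability $\delta$
instead of $1/16$. There are then constants $a,C>0$ such that, for all $w$, the
origin lies in a $*$-connected set of at least $w$ deleted sites with
probability at most $Ce^{-aw}$; see \cite{K} or \cite{BR}. So Lemma
\ref{lem:peierls} holds with the bound $C\ell e^{-aw}$, and the series
corresponding to (\ref{eq:sum}) still converges. The rest of Section
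\ref{sect:construction} applies as before, and yields conditional probabilities
in $[\delta,1-\delta]$.

Conversely, revealing the sites one at a time shows that a process satisfying
(\ref{eq:ufe}) is stochastically dominated by i.i.d.\ site percolation with
parameter $1-\eps$. If $1-\eps<p_c$, it a.s.\ has no infinite open cluster.
$\Cox$

\end{document}
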